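# A short proof of Finster's existence theorem for causal variational principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster proved that causal variational principles have minimizers on every probability space. The proofs in the literature pass through moment measures and their Radon–Nikodym decompositions. We give an elementary proof of the full theorem. A trace inequality bounds minimizing sequences in $L^2$, sorting their values along a Peano curve makes a subsequence converge almost everywhere, and Fatou's lemma shows that the limit is a minimizer.

## 1. The theorem

Let $(M,\mu)$ be an arbitrary probability space, possibly with atoms. Fix integers $n\ge1$ and $f\ge 2n$. The Hermitian $f\times f$ matrices form a Euclidean space of dimension $d=f^2$, with inner product $\operatorname{Tr}(pq)$ and norm $\|\cdot\|$. We identify it with $\mathbb R^d$ by choosing an orthonormal basis.

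Let $\mathcal F\subset\mathbb R^d$ be the set of Hermitian matrices with at most $n$ positive and at most $n$ negative eigenvalues. For $p,q\in\mathcal F$ the product $pq$ has rank at most $2n$. List its eigenvalues, with algebraic multiplicity, as $\lambda_1,\dots,\lambda_{2n},0,\dots,0$, and put

$$
|pq|=\sum_{j=1}^{2n}|\lambda_j|,\qquad 
\mathcal L(p,q)=\sum_{j=1}^{2n}|\lambda_j|^2-\frac1{2n}|pq|^2 .
$$

Eigenvalues depend continuously on the matrix, so $\mathcal F$ is closed and both functions are continuous. Since $\frac1{2n}|pq|^2\le\sum_j|\lambda_j|^2\le|pq|^2$, we have

$$
0\le \mathcal L(p,q)\le\Big(1-\frac1{2n}\Big)|pq|^2. \tag{1}
$$

For a measurable map $F:M\to\mathcal F$ define

$$
\mathcal S[F]=\iint\mathcal L\big(F(x),F(y)\big)\,d\mu(x)\,d\mu(y),\qquad
\mathcal T[F]=\iint|F(x)F(y)|^2\,d\mu(x)\,d\mu(y).
$$

Consider the following constraints.

- **(C1)** $\int \operatorname{Tr}F\,d\mu=f$.
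- **(C2)** $\int F\,d\mu$ is the identity matrix.
- **(C3)** Every $F(x)$ has the same prescribed eigenvalues $c_1,\dots,c_{2n},0,\dots,0$.

**Theorem** (Finster [1, Theorems 2.1–2.3]). *Consider any of the following problems, with or without the additional constraint (C1) or (C2):*

- **(a)** *minimize $\mathcal S$ subject to (C3);*
- **(b)** *minimize $\mathcal T+\nu\mathcal S$, where $\nu>-\frac{2n}{2n-1}$;*
- **(c)** *minimize $\mathcal S$ subject to $\mathcal T\le C$, where $C>0$.*

*If some measurable map $M\to\mathcal F$ satisfies the constraints, then the minimum is attained by a map $F\in L^2(M,\mathcal F)$.*

In (b) the functional is read as the double integral of $|pq|^2+\nu\mathcal L(p,q)$, which is nonnegative by (1).

## 2. Previous work and what is new

**Known proofs.** In [1, §1.2] Finster explains why the direct method does not seem to apply to the maps $F$. Weak limits lose the spectral conditions, and invariance under measure-preserving maps of $M$ prevents strong compactness. His proof [1, §§1.2, 2.3, 2.4] has five stages.

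1. Encode $F$ by three *moment measures* on the unit sphere of $\mathcal F$ together with the origin (Definition 2.10).
2. Bound these measures by a covering argument (Lemma 2.12).
3. Take limits using the Banach–Alaoglu and Riesz theorems.
4. Deal with "bubbling" by Radon–Nikodym decompositions and a projection onto a graph over the sphere (Lemma 2.14).
5. Rebuild a measure on $\mathcal F$ from the limiting moments, and then a map on $M$ by nested partitions and an exhaustion (Lemmas 1.4 and 2.15).

The simplest treatment I know is in the textbook [2, Chapter 12]. It varies a measure on $\mathcal F$, so no map on $M$ has to be rebuilt, but it still uses moment measures. So does the recent account [3, §6].

**What is new.** The contribution is the proof. It applies the direct method to the maps $F$ themselves and treats (a), (b) and (c) together. It uses no moment measures, no weak compactness or representation theorem, no Radon–Nikodym theorem and no analysis of bubbling. The five stages are replaced by two short lemmas, both proved in full, and Fatou's lemma. No result of [1] is used.

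**Credit for the ingredients.** Lemma 1 with an unspecified constant is contained in [1, Lemma 2.12]. We obtain it, with constant $f$, from the computation behind the Welch bound [4]. A Welch bound is used in [5] for a different purpose, to bound $\mathcal S$ from below on special configurations.

The statement of Lemma 2 is known in probability: it follows from Prokhorov's theorem and the Skorokhod-type theorem of Berti, Pratelli and Rigo [6]. Our proof uses neither. It combines quantile functions and Helly's selection argument with a reduction to one dimension by a continuous surjection, an idea I know from Bogachev and Kolesnikov [7].

**Standard facts used.** Besides basic integration theory we need two classical facts.

- *Atoms* (see [8, §1.12]; these facts are also quoted in [1]). The space $M$ is a disjoint union of at most countably many atoms and a set $N$ containing no atom. A real measurable function is a.e. constant on each atom. Every measurable subset of $N$ has a measurable subset of half its measure.
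- *Peano curves.* There is a continuous surjection $[0,1]\to[0,1]^d$. For example, following Lebesgue, map the point $\sum_j 2\varepsilon_j3^{-j}$ of the Cantor set to the cube by dealing its digits $\varepsilon_j\in\{0,1\}$ cyclically into $d$ binary expansions. Then extend affinely across the gaps.

## 3. The proof

### The $L^2$ bound

**Lemma 1.** *Every measurable $F:M\to\mathcal F$ satisfies $\displaystyle\int\|F\|^2\,d\mu\le f\sqrt{\mathcal T[F]}$.*

*Proof.* The trace is the sum of the eigenvalues, so $|pq|\ge|\operatorname{Tr}(pq)|$. If $F$ is bounded, with coordinates $F^1,\dots,F^d$, then

$$
\begin{aligned}
\mathcal T[F]&\ge\iint\Big(\sum_a F^a(x)F^a(y)\Big)^2d\mu(x)\,d\mu(y)
=\sum_{a,b}\Big(\int F^aF^b\,d\mu\Big)^2\\
&\ge\sum_a\Big(\int (F^a)^2\,d\mu\Big)^2
\ge\frac1{f^2}\Big(\int\|F\|^2\,d\mu\Big)^2 .
\end{aligned}
$$

The last step is the Cauchy–Schwarz inequality for $d=f^2$ terms. For general $F$, replace $F$ by $0$ where $\|F\|>R$. This does not increase $\mathcal T$, and the claim follows as $R\to\infty$. ∎

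### Sorting

Call $G$ a *rearrangement* of $F$ if both are measurable maps on $M$ with the same distribution. This means that $\mu(G^{-1}B)=\mu(F^{-1}B)$ for all Borel sets $B$. Let $Q=[-\infty,\infty]^d$, which is homeomorphic to $[0,1]^d$.

**Lemma 2.** *Every sequence of measurable maps $F_k:M\to Q$ has a subsequence whose terms have rearrangements converging almost everywhere in $Q$.*

*Proof.* **Step 1: functions $t_k:M\to[0,1]$.** We leave $t_k$ unchanged on the atoms and sort its values on $N$. If $\mu(N)=0$, omit everything that concerns $N$. Otherwise let $\mu_N=\mu|_N/\mu(N)$.

Repeated halving gives an increasing family of sets $N_r$, indexed by the dyadic rationals $r\in[0,1]$, with $N_1=N$ and $\mu_N(N_r)=r$. For $x\in N$ put $u(x)=\inf\{r:x\in N_r\}$. The set $\{u<s\}=\bigcup_{r<s}N_r$ has $\mu_N$-measure $s$, so $u$ is uniformly distributed on $[0,1]$.

For $a,s\in[0,1]$ put

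$$
D_k(a)=\mu_N\{t_k\le a\},\qquad g_k(s)=\min\{a\in[0,1]:D_k(a)\ge s\}.
$$

The minimum exists because $D_k$ is right-continuous and $D_k(1)=1$. The function $g_k$ is nondecreasing, and $g_k(s)\le a$ if and only if $s\le D_k(a)$. Hence $\mu_N\{g_k\circ u\le a\}=D_k(a)$. Therefore

$$
t_k^*=\begin{cases}g_k\circ u&\text{on }N,\\ t_k&\text{on }M\setminus N\end{cases}
$$

is a rearrangement of $t_k$.

By a diagonal argument, pass to a subsequence along which the a.e. value of $t_k$ on each atom converges, and $g_k(r)$ converges for each rational $r\in[0,1]$. The function $g=\liminf_k g_k$ is nondecreasing, and $\limsup_k g_k(s)\le g(r)$ for every rational $r\in(s,1]$. Thus $g_k(s)\to g(s)$ at every continuity point $s<1$ of $g$, hence for all but countably many $s$. Since $u$ is uniformly distributed, $t_k^*$ converges a.e.

**Step 2: maps into $Q$.** Take a continuous surjection $\gamma:[0,1]\to Q$, and let $\sigma(p)=\min\gamma^{-1}(p)$ be the first time it visits $p$. Then $\gamma\circ\sigma=\mathrm{id}$. The function $\sigma$ is Borel, because $\{\sigma\le a\}=\gamma([0,a])$ is compact.

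Apply Step 1 to $t_k=\sigma\circ F_k$. Then $\gamma\circ t_k^*$ is a rearrangement of $\gamma\circ t_k=F_k$. It converges a.e. along the subsequence because $\gamma$ is continuous. ∎

### Proof of the Theorem

In case (a), let $X\subset\mathcal F$ be the compact set of matrices with the prescribed eigenvalues. In the other cases let $X=\mathcal F$. Each problem asks us to minimize

$$
J[F]=\iint K\big(F(x),F(y)\big)\,d\mu(x)\,d\mu(y)
$$

over the admissible maps $F:M\to X$. Here $X$ is closed, and the kernel $K$, which is $\mathcal L$ or $|pq|^2+\nu\mathcal L$, is continuous and nonnegative.

**1. There is a minimizing sequence $(F_k)$ with $\mathcal T[F_k]$ bounded.** In (a) this holds because $X$ is compact, and in (c) it is a constraint. In (b), inequality (1) gives

$$
J\ge\kappa\,\mathcal T,\qquad \kappa=1+\min(\nu,0)\Big(1-\frac1{2n}\Big)>0,
$$

so it suffices to check that $\inf J<\infty$. Take any admissible $G$. If $G$ is essentially bounded, then $J[G]<\infty$. If not, infinitely many of the disjoint sets $\{j\le\|G\|<j+1\}$, $j\in\mathbb N$, have positive measure. Choose $f$ of them, $E_1,\dots,E_f$, and let $e_1,\dots,e_f$ be the standard basis of $\mathbb C^f$. The $\mathcal F$-valued map $\sum_i\mu(E_i)^{-1}\mathbf 1_{E_i}\,e_ie_i^*$ is bounded and satisfies (C1) and (C2).

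**2. The limit.** By Lemma 1 there is $B<\infty$ with $\int\|F_k\|^2d\mu\le B$ for all $k$. This bound, the functionals and the constraints depend only on the distribution of $F_k$, up to changing $F_k$ on a null set. By Lemma 2 we may therefore assume that $F_k\to F$ a.e. for some measurable $F:M\to Q$.

Put $\|p\|=\infty$ for $p\in Q\setminus\mathbb R^d$. Fatou's lemma gives $\int\|F\|^2d\mu\le B$. So $F$ is finite a.e., and it lies in $X$ a.e. because $X$ is closed in $\mathbb R^d$. After a change on a null set, $F\in L^2(M,X)$. In particular (C3) holds in case (a).

**3. The linear constraints.** Let $h_k=\|F_k-F\|$. Then $h_k\to0$ a.e. and $\int h_k^2\,d\mu\le4B$. For every $R>0$ we have $h_k\le\min(h_k,R)+h_k^2/R$, so bounded convergence gives

$$
\limsup_k\int h_k\,d\mu\le \frac{4B}{R}.
$$

Hence $F_k\to F$ in $L^1$, and $F$ inherits (C1) or (C2) if imposed.

**4. Minimality.** We have $(F_k(x),F_k(y))\to(F(x),F(y))$ a.e. on $M\times M$. Both kernels $|pq|^2$ and $K$ are continuous and nonnegative, so Fatou's lemma gives

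$$
\mathcal T[F]\le\liminf_k\mathcal T[F_k],\qquad J[F]\le\liminf_k J[F_k]=\inf J .
$$

The first inequality gives $\mathcal T[F]\le C$ in case (c). Thus $F$ is admissible in every case, and by the second inequality it is a minimizer. ∎

## 4. Remarks

**Why bubbling needs no treatment.** A vanishing amount of mass may escape to infinity and carry part of $\mathcal T$ with it, as in [1, Example 2.13]. By Fatou's lemma this can only lower the functionals in the limit. It cannot affect (C1) or (C2), since these are linear in $F$ while the bound of Lemma 1 is quadratic.

**Other forms of the theorem.** Theorem 1.2 of [1] is (a) with $n=1$. The formulation in which one varies a Borel probability measure $\rho$ on $\mathcal F$ is the case $M=[0,1]$ with Lebesgue measure. Indeed, every such $\rho$ is the distribution of $\gamma\circ g$, where $g$ is built from the distribution function of $\sigma_*\rho$ as in the proof of Lemma 2.

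The applications to indefinite inner product spaces [1, Theorems 3.1 and 3.2] follow from (b) and (c) by the change of variables given there. The compactness result for homogeneous systems in [1, Chapter 4] concerns a different problem and is not treated here.
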